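# Optimal Straight-Line Edge Insertion in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a planar graph $G$ with nonadjacent vertices $s$ and $t$. In the *geometric edge insertion* problem one seeks a plane straight-line drawing of $G$ in which the segment $st$ crosses as few edges as possible. If edges may be curves, optimal insertion takes linear time. The complexity of the straight-line version was left open by Radermacher and Rutter, even for a fixed embedding of $G$. We solve the problem exactly in deterministic time $n^{1+o(1)}$, both for a fixed embedding and over all embeddings.

The resulting drawing approximates the rectilinear crossing number of $G+st$ within a factor of $\Delta/2$, where $\Delta$ is the maximum degree of $G$. We also show that a closely related problem is NP-complete: deciding whether an undirected planar graph has two edge-disjoint $s$–$t$ paths, one of which is a shortest path.

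## 1 Introduction

The rectilinear crossing number $\overline{\mathrm{cr}}(G)$ of a graph $G$ is the least number of crossings in a drawing of $G$ with straight-line edges. Allowing arbitrary curves gives the ordinary crossing number $\mathrm{cr}(G)\le\overline{\mathrm{cr}}(G)$, which is NP-hard to compute even for a planar graph with one extra edge [3]. A standard way to obtain drawings with few crossings is to start from a planar subgraph and insert the missing edges one by one.

For curves, the insertion step is well understood. Once the embedding is fixed, it is a shortest path problem in the dual graph. Gutwenger, Mutzel and Weiskircher [11] showed that one can even optimize over all embeddings in linear time. Cabello and Mohar [2] proved that the optimum approximates the crossing number within a factor of $\lfloor\Delta/2\rfloor$. We study the same step for straight-line drawings.

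**Definition 1.1 (Geometric edge insertion).** Let $G$ be a simple connected planar graph, and let $s,t$ be distinct nonadjacent vertices. An *embedding* $G_0$ of $G$ specifies the cyclic orders of the edges around the vertices in a crossing-free drawing on the oriented sphere. It does not specify an outer face.

1. $\mathrm{gins}(G_0,st)$ is the minimum number of crossings in a straight-line drawing of $G+st$ in which $G$ is crossing-free and has the embedding $G_0$.
2. $\mathrm{gins}(G,st)$ is the minimum of $\mathrm{gins}(G_0,st)$ over all embeddings $G_0$ of $G$. ⋄

A shortest dual path does not solve this problem. It may pass some vertex once on the left and once on the right, which a segment cannot do. Eades, Hong, Liotta, Katoh and Poon [6] proved that this is the only obstruction. The task is therefore to find a shortest dual path subject to a condition that links distant parts of the path.

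Radermacher and Rutter [14] studied this task for a fixed embedding. They gave a linear-time algorithm for $\Delta\le5$, a $(\Delta-2)$-approximation, and a randomized $O(4^kn)$-time test for an insertion with at most $k$ crossings. Under an extra assumption on the union of all shortest dual paths, they could also decide whether one of these paths is realizable. The complexity of the general problem remained open. To our knowledge, no polynomial algorithm was known even for triconnected graphs of maximum degree 6.

Our main result is the following.

**Theorem 1.2.** *Let $G,s,t$ be as in Definition 1.1, and let $G$ have $n$ vertices and maximum degree $\Delta$.*

*(a) Given an embedding $G_0$, one can compute $\mathrm{gins}(G_0,st)$ deterministically in time $n^{1+o(1)}$.*

*(b) Algorithm 4.6 computes $\mathrm{gins}(G,st)$ and an embedding attaining it, within the same time bound.*

*(c) We have $\overline{\mathrm{cr}}(G+st)\le \mathrm{gins}(G,st)\le\frac{\Delta}{2}\,\mathrm{cr}(G+st)$.*

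Both algorithms also return the sequence of crossed edges. Vertex coordinates can then be found with linearly many real arithmetic operations [6]. For $\Delta\ge6$, the approximation factor $\Delta/2$ in (c) improves on the factor quadratic in $\Delta$ that follows from [2] and [14].

The proof of (a) starts from an integer program with a unit flow in the dual graph and one left/right variable per vertex. We describe the flow by potentials, a classical device for planar flows [12] and planar disjoint paths [15]. The new observation is that subtracting the left/right variable from the potential turns every constraint into a difference constraint. The program is then dual to a minimum-cost circulation problem.

For (b) we follow a path in the SPQR-tree, as in [11], and show that eight states per separation pair suffice. Section 6 contains the hardness result.

## 2 Routes and Decomposition Trees

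Auxiliary graphs may have parallel edges, but no loops. Each edge gives two oppositely directed *darts*. We write $uv$ for a dart with *tail* $u$ and *head* $v$. In an embedded graph, every dart has a face on its right and a face on its left.

### 2.1 Consistent routes

**Definition 2.1 (Route).** Let $K$ be a connected embedded graph. A *terminal* is a face or a vertex of $K$. A face *meets* a face terminal if it equals it, and meets a vertex terminal if it is incident with it.

A *route* of length $k\ge0$ from a terminal $\sigma$ to a terminal $\tau$ is a sequence $f_0,d_1,f_1,\dots,d_k,f_k$ of faces and darts such that $f_0$ meets $\sigma$, $f_k$ meets $\tau$, and each $d_j$ has $f_{j-1}$ on its right and $f_j$ on its left. The route is

- *consistent* if no vertex is both the tail of some $d_i$ and the head of some $d_j$;
- *reduced* if its faces are distinct and none of its darts is incident with a vertex terminal. ⋄

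A curve following a route has the tails on its left and the heads on its right.

**Claim 2.2.** *From any route one can obtain, in linear time, a reduced route between the same terminals that uses a subset of its darts. In particular, consistency is preserved.*

*Proof.* Remove the parts between repeated faces. If $\sigma$ is a vertex, discard everything up to and including the last dart incident with $\sigma$. The next face meets $\sigma$. Then treat $\tau$ symmetrically. ∎

**Theorem 2.3 (Eades et al. [6], reformulated).** *Let $W$ be a reduced consistent route from $s$ to $t$ in an embedding $G_0$ of $G$. Then $G+st$ has a straight-line drawing in which $G$ is crossing-free with embedding $G_0$, and $st$ crosses exactly the edges of $W$. The drawing can be constructed in linear time on a real RAM.*

Conversely, the segment $st$ in a straight-line drawing defines a route whose tails and heads lie on opposite sides of the line through $s$ and $t$. This route is consistent. Hence

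$$\mathrm{gins}(G_0,st)=\text{the minimum length of a consistent route from $s$ to $t$ in } G_0. \tag{1}$$

We use (1) as the definition when $s$ and $t$ are adjacent. The value is then 0.

### 2.2 SPR-trees

We use SPQR-trees [5] in the variant without Q-nodes, as in [4]. The *SPR-tree* of a biconnected planar graph has linear size and can be built in linear time [10]. We need the following standard properties.

- **(T1)** Each node has a *skeleton*. It is a cycle (S-node), a bundle of at least three parallel edges (P-node), or a simple triconnected graph (R-node). No two P-nodes are adjacent.
- **(T2)** Skeleton edges are *real* or *virtual*. Each tree edge corresponds to two *twin* virtual edges with the same ends, one in each of the two skeletons. Gluing the skeletons at these ends and deleting the twins is called *merging*. Merging along all tree edges gives the graph.
- **(T3)** The nodes whose skeletons contain a given vertex form a subtree.
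- **(T4)** The embeddings of the graph correspond to independent choices of embeddings of the skeletons. When twins $e,e'$ with ends $a,b$ are merged, the face to the right of the dart $ab$ of $e$ is united with the face to the left of the dart $ab$ of $e'$, and vice versa.

We call the two pairs of sides in (T4), and also the two resulting faces, the *gates* of the tree edge. Merging never unites two faces of the same part.

## 3 Insertion into a Fixed Embedding

We solve a slightly more general problem, which is needed in Section 4. Let $K$ be a connected embedded graph with terminals $\sigma,\tau$. Each dart $d$ has a cost $c(d)\in\{1,\infty\}$, and opposite darts may have different costs. We look for a consistent route from $\sigma$ to $\tau$ of minimum total cost.

### 3.1 An integer program

Fix faces $\sigma_0$ and $\tau_0$ meeting $\sigma$ and $\tau$, respectively. A *unit flow* is an integer function $z$ on the darts that changes sign when a dart is reversed, and that satisfies

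$$\sum_{d\text{ has } f\text{ on its right}} z(d)=[f=\sigma_0]-[f=\tau_0]\qquad\text{for every face } f.$$

This is a flow of value one in the dual graph. Any route from $\sigma_0$ to $\tau_0$ defines a unit flow, by counting the occurrences of a dart minus those of its reverse. Conversely, by flow decomposition, every unit flow $z$ admits a route from $\sigma_0$ to $\tau_0$ using only darts with $z(d)\ge1$.

Fix an arbitrary unit flow $\omega$.

**Claim 3.1.** *The unit flows are exactly the functions*
$$z_x(uv):=\omega(uv)+x(v)-x(u),\qquad x\colon V(K)\to\mathbb Z .$$

*Proof.* The darts having $f$ on their right form a closed walk, along which the terms $x(v)-x(u)$ cancel. So $z_x$ is a unit flow.

If $z$ is any unit flow, then $z-\omega$ sums to zero around every face. Adding up the faces on one side of a cycle shows that it sums to zero around every cycle. Define $x(v)$ as the sum of $z-\omega$ along any path from a fixed root to $v$. Then $z=z_x$. ∎

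Let $A$ be the set of darts not incident with a vertex terminal. Consider the following program in integer variables $x(v)$ and $\lambda(v)$, $v\in V(K)$:

$$
\begin{aligned}
\text{minimize}\quad&\sum_{d\in A}c(d)\max\{0,z_x(d)\}\\
\text{subject to}\quad&0\le\lambda(v)\le1&&(v\in V(K)),\\
&z_x(uv)\le\lambda(v),\qquad z_x(uv)\le1-\lambda(u)&&(uv\in A).
\end{aligned}\tag{2}
$$

Here $\infty\cdot0=0$, and the minimum over an empty set is $\infty$. The intended meaning of $\lambda(v)=1$ is that $v$ may be a head, and of $\lambda(v)=0$ that it may be a tail.

**Lemma 3.2.** *The optimum of (2) equals the minimum cost of a consistent route from $\sigma$ to $\tau$. An optimal route can be obtained from an optimal solution in linear time.*

*Proof.* Let $W$ be a consistent route. By Claim 2.2 we may assume that it is reduced, so its darts lie in $A$ and belong to distinct edges. Extend $W$ to a route from $\sigma_0$ to $\tau_0$ by walking around the vertex terminals. This adds only darts outside $A$. By Claim 3.1, the extended route has flow $z_x$ for some $x$. On $A$, this flow equals 1 on the darts of $W$ and is nonpositive elsewhere.

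Put $\lambda(v)=1$ if $v$ is the head of a dart of $W$, and $\lambda(v)=0$ otherwise. By consistency, every dart $uv$ of $W$ has $\lambda(u)=0$ and $\lambda(v)=1$. The constraints for all other darts hold trivially. Thus $(x,\lambda)$ is feasible, and its value is the cost of $W$.

Now let $(x,\lambda)$ be feasible. Take a route from $\sigma_0$ to $\tau_0$ using only darts with $z_x(d)\ge1$. Regard it as a route from $\sigma$ to $\tau$, and reduce it by Claim 2.2. Every remaining dart $uv$ lies in $A$, so the constraints force $\lambda(u)=0$ and $\lambda(v)=1$. The route is therefore consistent. Its darts are distinct, so its cost is at most the value of $(x,\lambda)$. ∎

**Remark 3.3.** Program (2) depends on the embedding of $K$ only through $\omega$.

### 3.2 Solving the program

Substitute $y(v):=x(v)-\lambda(v)$, which is a bijection on integer vectors. The constraints of (2) become

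$$
\begin{aligned}
y(v)-x(v)&\le0,&\qquad x(v)-y(v)&\le1&&(v\in V(K)),\\
y(v)-x(u)&\le-\omega(uv),& x(v)-y(u)&\le1-\omega(uv)&&(uv\in A).
\end{aligned}\tag{3}
$$

Each of them bounds a difference of two variables. This allows us to use the following result.

**Theorem 3.4 (van den Brand et al. [1]).** *In a network with $m$ arcs and polynomially bounded integer demands, capacities and costs, a minimum-cost flow can be computed deterministically in time $m^{1+o(1)}$.*

**Theorem 3.5.** *If $K$ has $m$ edges, then in deterministic time $m^{1+o(1)}$ one can find a cheapest consistent route from $\sigma$ to $\tau$, or determine that no consistent route has finite cost.*

*Proof.* Let $\omega$ be the flow of a simple dual path, so that $|\omega|\le1$. Put $M:=2m+1$. We build a network whose nodes are the variables $x(v)$ and $y(v)$. Each arc $a$ has a length $\ell_a$ and a capacity $\kappa_a$, as follows.

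- Each constraint $q-p\le\ell$ of (3) gives an arc from $p$ to $q$ of length $\ell$ and capacity $M$.
- Each dart $uv\in A$ gives an arc from $x(u)$ to $x(v)$ of length $-\omega(uv)$ and capacity $\min\{c(uv),M\}$.

For an integer assignment $\pi$ to the variables, let

$$\Phi(\pi):=\sum_{a=(p,q)}\kappa_a\max\{0,\ \pi(q)-\pi(p)-\ell_a\}.$$

If $\pi$ satisfies (3) and has finite value in (2), then $\Phi(\pi)$ equals that value. Otherwise $\Phi(\pi)\ge M$. By Lemma 3.2, a finite optimum of (2) is at most $m$. So it suffices to minimize $\Phi$.

Compute a circulation $\varphi$ of minimum cost $\sum_a\varphi_a\ell_a$. By flow conservation, every $\pi$ satisfies

$$\Phi(\pi)\ \ge\ \sum_{a=(p,q)}\varphi_a\big(\pi(q)-\pi(p)-\ell_a\big)\ =\ -\sum_a\varphi_a\ell_a. \tag{4}$$

The residual network of $\varphi$ has no negative cycle. Add a root with arcs of length zero to all nodes, and let $\pi^*$ give the distances from the root in this network. These are integers. For an arc $a=(p,q)$, we have $\pi^*(q)-\pi^*(p)\le\ell_a$ if $\varphi_a<\kappa_a$, and $\pi^*(q)-\pi^*(p)\ge\ell_a$ if $\varphi_a>0$. Hence $\pi^*$ attains equality in (4) and minimizes $\Phi$.

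The distances can be found by a second minimum-cost flow computation. Give all arcs of the rooted residual network a capacity exceeding the number of nodes, and ship one unit from the root to each other node. An optimal flow decomposes into shortest paths and cycles of length zero. So every flow-carrying arc is tight for $\pi^*$, and a search from the root along these arcs recovers $\pi^*$.

Both networks have $O(m)$ arcs and polynomially bounded data. Theorem 3.4 and Lemma 3.2 complete the proof. ∎

Taking $K=G_0$, $\sigma=s$, $\tau=t$ and $c\equiv1$ proves Theorem 1.2(a).

## 4 Insertion over All Embeddings

For curves, the parts of $G$ between consecutive separation pairs can be solved independently and then flipped to fit together [11]. Here the parts interact, because a vertex of a separation pair must not be a tail in one part and a head in another. We record this information in a dynamic program.

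### 4.1 Cut vertices

Let $B_1,\dots,B_h$ be the blocks on the shortest path in the block tree from a block containing $s$ to a block containing $t$. Put $w_0=s$ and $w_h=t$. For $0<i<h$, let $w_i$ be the common vertex of $B_i$ and $B_{i+1}$.

**Lemma 4.1.** $\mathrm{gins}(G,st)=\sum_{i=1}^h\mathrm{gins}(B_i,w_{i-1}w_i)$.

*Proof.* Take a consistent route from $s$ to $t$ in any embedding of $G$. Crossing an edge outside $B_i$ does not change the face of $B_i$ in which the route lies. So the darts in $B_i$ form a consistent route in $B_i$. Its first face is incident with $w_{i-1}$, since $s$ is joined to $w_{i-1}$ by a path meeting $B_i$ only in that vertex. Likewise, its last face is incident with $w_i$. This proves "$\ge$".

Conversely, choose an optimal embedding and a reduced optimal route for each $B_i$. Glue $B_i$ and $B_{i+1}$ at $w_i$ so that the last face of the former route is united with the first face of the latter. Attach the other blocks arbitrarily, which splits no face. The routes concatenate to a route from $s$ to $t$. No dart of it is incident with any $w_i$, so darts from different blocks share no vertex. The route is thus consistent. ∎

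### 4.2 Pieces and states

A bridge contributes 0 in Lemma 4.1. So in this subsection let $G$ be simple and biconnected, with distinct, possibly adjacent, vertices $s,t$.

Let $\nu_1,\dots,\nu_r$ be a shortest path in the SPR-tree from a node whose skeleton contains $s$ to one whose skeleton contains $t$. Both vertices of a P-node belong to every neighbouring skeleton. Hence neither end of the path is a P-node if $r>1$. If $r=1$, we can and do choose $\nu_1$ not to be a P-node.

**Definition 4.2 (Pieces).** The *piece* $K_i$ is obtained by merging the skeleton of $\nu_i$ with all subtrees that leave the path at $\nu_i$. For $1\le i<r$, let $e_i\in E(K_i)$ and $e_i'\in E(K_{i+1})$ be the twins of the tree edge $\nu_i\nu_{i+1}$. Let $X_i$ be their common pair of ends. ⋄

The real edges of the pieces partition $E(G)$. By (T3) and the choice of the path, all edges at $s$ lie in $K_1$, and all edges at $t$ lie in $K_r$.

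**Definition 4.3 (States).** For $1\le i<r$, a *state at $i$* consists of one of the two gates of $\nu_i\nu_{i+1}$, and of a role, *tail* or *head*, for each vertex of $X_i$. There is a single empty state at 0 and a single empty state at $r$.

Let $p$ and $q$ be states at $i-1$ and $i$. A *$(p,q)$-route* in an embedding of $K_i$ is a consistent route with the following properties.

1. It starts at $s$ if $i=1$, and otherwise in the face at $e'_{i-1}$ selected by the gate of $p$.
2. It ends at $t$ if $i=r$, and otherwise in the face at $e_i$ selected by the gate of $q$.
3. It crosses only real edges.
4. None of its darts leaves a vertex that has role *head* in $p$ or $q$, or enters one that has role *tail*.

Let $c_i(p,q)$ be the minimum length of a $(p,q)$-route over all embeddings of $K_i$. Set $c_i(p,q)=\infty$ if there is no such route, or if $p$ and $q$ give different roles to a common vertex. ⋄

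**Lemma 4.4.** *We have*
$$\mathrm{gins}(G,st)=\min\sum_{i=1}^r c_i(p_{i-1},p_i),$$
*where each $p_i$ ranges over the states at $i$.*

*Proof.* Take states with a finite sum, and embeddings and routes attaining its terms. By (T4), the embeddings merge into an embedding of $G$, and consecutive routes meet in the selected gate. We obtain a route from $s$ to $t$.

By (T3), a vertex lying in both $K_i$ and $K_j$, $i<j$, belongs to all of $X_i,\dots,X_{j-1}$. It has the same role in all the corresponding states. By property 4, it cannot be a tail in one piece and a head in another. So the route is consistent, which proves "$\le$".

For the converse, take a reduced consistent route $f_0,d_1,\dots,d_k,f_k$ from $s$ to $t$ in any embedding of $G$. Let $\iota(j)$ be the index of the piece containing $d_j$, and put $\iota(0)=1$ and $\iota(k+1)=r$. Then each face $f_j$ is incident with an edge of $K_{\iota(j)}$ and with an edge of $K_{\iota(j+1)}$.

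Fix $i<r$. Call $j\in\{0,\dots,k\}$ a *switch* if exactly one of $\iota(j),\iota(j+1)$ is at most $i$. The number of switches is odd. At a switch, $f_j$ is incident with edges on both sides of $\nu_i\nu_{i+1}$, and so it is one of the two gates of this tree edge. The faces of the route are distinct, so there are at most two switches. Hence there is exactly one, say $j_i$.

Since this holds for every $i$, the function $\iota$ is nondecreasing. Define $p_i$ by the gate $f_{j_i}$, and give a vertex of $X_i$ the role *head* exactly when it is the head of a dart of the route. Put $j_0=0$ and $j_r=k$. The darts between $f_{j_{i-1}}$ and $f_{j_i}$ are precisely those in $K_i$. Distinct faces of $K_i$ become distinct faces of $G$, so this part, possibly of length zero, is a $(p_{i-1},p_i)$-route in the induced embedding of $K_i$. This proves "$\ge$". ∎

A piece may still have exponentially many embeddings. Fix one embedding $K_i^0$ of $K_i$. If $\nu_i$ is a P-node, choose it so that $e'_{i-1}$ and $e_i$ bound a face of length two. Otherwise choose it arbitrarily.

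**Lemma 4.5.** *Every finite value $c_i(p,q)$ is attained in $K_i^0$ or in its mirror image.*

*Proof.* Suppose that $\nu_i$ is a P-node. The edges $e'_{i-1}$ and $e_i$ form a 2-cycle that a $(p,q)$-route cannot cross. So the gates of $p$ and $q$ select the same side of this cycle. In $K_i^0$ or in its mirror image, that side is a single face, and there is a route of length zero.

Otherwise, the skeleton $S$ of $\nu_i$ is a cycle or is triconnected, so its embedding is unique up to mirroring. It suffices to show that the minimum length of a $(p,q)$-route depends only on the embedding of $S$.

Give cost $\infty$ to the darts excluded by properties 3 and 4, and cost 1 to all others. By Lemma 3.2 and Remark 3.3, it is enough to find one function $\omega$ that is a unit flow in every embedding of $K_i$ extending a given embedding of $S$.

Choose faces $\sigma_0,\tau_0$ of $S$ meeting the two terminals, and any route between them in $S$. Suppose this route crosses a dart $uv$ of a virtual edge that is replaced in $K_i$ by a subgraph $Y$. By (T4), however $Y$ is embedded, its edges at $u$ are consecutive around $u$. Crossing all darts of $Y$ that leave $u$ therefore leads from the face to the right of $uv$ to the face to its left. Make this replacement at every such crossing.

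The result is a route from $\sigma_0$ to $\tau_0$ in $K_i$. The order of its darts depends on the embeddings of the subgraphs $Y$, but its multiset of darts does not. Its flow is the required $\omega$. ∎

### 4.3 The algorithm and its runtime

**Algorithm 4.6 (Optimal geometric edge insertion).** The input is a connected planar graph $G$ with vertices $s,t$.

1. Compute the blocks $B_1,\dots,B_h$ and the vertices $w_0,\dots,w_h$.
2. For each $B_j$ that is not a bridge, do the following with terminals $w_{j-1},w_j$.
   - (a) Build the SPR-tree, the pieces $K_i$ and the embeddings $K_i^0$.
   - (b) For each $i$ and each pair of states $p,q$ that agree on common vertices, apply Theorem 3.5 to $K_i^0$ and to its mirror image. Use the costs from the proof of Lemma 4.5. The smaller result is $c_i(p,q)$.
   - (c) Minimize the sum in Lemma 4.4 by dynamic programming along the path. Merge the corresponding embeddings, concatenate the routes, and reduce the result.
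3. Combine the blocks as in Lemma 4.1.

Correctness follows from Lemmas 4.1, 4.4 and 4.5. There are at most eight states at each index, so step 2(b) makes at most 128 calls to Theorem 3.5 per piece. The pieces have $O(n)$ edges altogether, and all other steps take linear time. The total time is $n^{1+o(1)}$, which proves Theorem 1.2(b).

## 5 Rectilinear Crossing Number Approximations

The *facial distance* of $s$ and $t$ in an embedding $G_0$ is the least $d$ for which there is a sequence $f_0,v_1,f_1,\dots,v_d,f_d$ of faces and vertices such that consecutive members are incident, $s$ lies on $f_0$, and $t$ lies on $f_d$.

**Theorem 5.1 (Cabello and Mohar [2]).** *Every planar graph $G$ has an embedding in which the facial distance of $s$ and $t$ is at most $\mathrm{cr}(G+st)$.*

A curve may bypass each $v_i$ on its cheaper side, but these independent choices can violate consistency. We bypass all the $v_i$ on the same side instead.

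**Lemma 5.2.** *If $s$ and $t$ have facial distance $d$ in $G_0$, then $\mathrm{gins}(G_0,st)\le d\Delta/2$.*

*Proof.* Take a shortest sequence as above, and let $U=\{v_1,\dots,v_d\}$. By minimality, its faces are distinct and its vertices are distinct. Adjacent vertices share a face, so every edge with both ends in $U$ has the form $v_iv_{i+1}$.

We choose an *entry* and an *exit* in the cyclic order of edges and corners around $v_i$. The entry is the edge $v_{i-1}v_i$ if it exists, and a corner of $f_{i-1}$ otherwise. The exit is the edge $v_iv_{i+1}$ if it exists, and a corner of $f_i$ otherwise. The entry and the exit are different.

Define $W^+$ by turning counterclockwise around each $v_i$, from its entry to its exit. It crosses the edges strictly between them, as darts leaving $v_i$. If $v_iv_{i+1}$ is an edge, the turn at $v_i$ ends in the face to the right of the dart $v_iv_{i+1}$, and the turn at $v_{i+1}$ starts there. Otherwise the two turns meet in $f_i$. Thus $W^+$ is a route from $s$ to $t$. Its tails lie in $U$ and its heads lie outside $U$, so it is consistent.

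Turning clockwise gives a consistent route $W^-$ in the same way, with heads in $U$ and tails outside. Together the two routes have length at most $\sum_i\deg(v_i)\le d\Delta$. Take the shorter one and apply (1). ∎

The inequality $\overline{\mathrm{cr}}(G+st)\le\mathrm{gins}(G,st)$ holds by definition. Theorem 5.1 and Lemma 5.2 therefore prove Theorem 1.2(c). Since $\mathrm{cr}\le\overline{\mathrm{cr}}$, we obtain:

**Corollary 5.3.** *Algorithm 4.6 approximates $\overline{\mathrm{cr}}(G+st)$ within a factor of $\Delta/2$.* ∎

## 6 A Note on Edge-Disjoint Paths

Radermacher and Rutter [14] showed that a dual $s$–$t$ path is consistent exactly when there is a second $s$–$t$ path that is edge-disjoint from it and does not cross it. Dropping the non-crossing condition gives the edge-disjoint *Min-Min* problem: find two edge-disjoint $s$–$t$ paths such that the shorter one is as short as possible.

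Problems of this kind go back to Eilam-Tzoreff [7]. Guo and Shen proved edge-disjoint Min-Min NP-hard in planar digraphs [8] and in general undirected graphs [9]. We know of no earlier resolution of the undirected planar case. We show that it is hard too, so the non-crossing condition is essential for Section 3. The reduction is from the following problem.

**Theorem 6.1 (Kratochvíl, Lubiw and Nešetřil [13]).** *Given a drawing of a 3-regular graph and two vertices $s,t$, it is NP-complete to decide whether there is an $s$–$t$ path no two of whose edges cross.*

**Theorem 6.2.** *It is NP-complete to decide whether an unweighted undirected planar graph of maximum degree 4 has two edge-disjoint $s$–$t$ paths, one of which is a shortest $s$–$t$ path. For every fixed $\varepsilon>0$, it is NP-hard to approximate edge-disjoint Min-Min on these graphs within a factor of $n^{1-\varepsilon}$.*

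*Proof.* Membership in NP is clear. Let $D$ be an instance of Theorem 6.1. We may assume that its graph is connected and that it has a crossing. Let $D^\times$ be the plane graph obtained by turning the crossings into vertices of degree four.

*Hexagons.* Each crossing $x$ has four arms and four angles. Subdivide every arm near $x$, and select on it two *private* edges, one for each angle bordering the arm. Do this so that all private edges are pairwise vertex-disjoint and avoid the vertices of $D^\times$.

Consider an angle with private edges $pp'$ and $qq'$, where $p$ and $q$ are the ends closer to $x$. Inside the angle, add vertices $a,b$ and edges $ap,aq,bp',bq'$. This creates a facial hexagon $app'bq'q$. Each of its two $a$–$b$ halves has length three and contains one of the two private edges. The hexagons are pairwise disjoint.

*Connectors.* We number the hexagons $1,\dots,k$ and draw pairwise disjoint curves from $s$ to $a_1$, from $b_j$ to $a_{j+1}$ for $j<k$, and from $b_k$ to $t$. Apart from their ends, these *connectors* avoid all vertices and hexagons.

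They can be chosen with polynomially many crossings, as follows. Shrink the hexagons to points, and follow the boundary of a thin neighbourhood of a spanning tree. This crosses each edge at most twice and passes every hexagon. At the first pass, a local detour with $O(1)$ crossings lets us enter the hexagon at $a$ and leave it at $b$. Keep the part from the first hexagon to the last. The resulting chain of discs and curves has a connected complement. So we can join $s$ to $a_1$, and then $b_k$ to $t$, along simple dual paths that do not cross the chain.

Turn the new crossings into vertices. Call the edges of the hexagons and connectors *blue*, and all other edges *red*. Let $N$ be the current number of edges. Replace every red edge by a path of length $L>N$. The resulting graph $H$ is planar and has maximum degree 4.

*Correctness.* A blue $s$–$t$ path consists of all connectors and one half of each hexagon. All these paths have the same length, which is at most $N$. Every other $s$–$t$ path has length at least $L$. So the shortest $s$–$t$ paths are exactly the blue ones.

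Suppose that $D$ has a crossing-free $s$–$t$ path. The corresponding path $Q$ in $H$ uses at most one of the two arms of any angle. In each hexagon, choose a half whose private edge is not on $Q$. This gives a blue path edge-disjoint from $Q$.

Conversely, let $P$ be a blue $s$–$t$ path, and let $Q$ be an $s$–$t$ path edge-disjoint from it. Then $Q$ uses no connector edge. It also avoids all $a_j$ and $b_j$, since these have degree three and $P$ uses two of their edges. So $Q$ is a subdivision of a path in $D^\times$.

If this path turned at a crossing, it would contain both private edges of an angle, and one of them lies on $P$. Hence it goes straight through every crossing it visits. As it visits each at most once, it corresponds to a crossing-free $s$–$t$ path in $D$.

*The gap.* The blue subgraph and the subdivision of $D^\times$ both connect $s$ to $t$. They share only private edges, which lie on cycles. So no single edge separates $s$ from $t$, and by Menger's theorem the Min-Min instance is feasible. Its optimum is at most $N$ for a yes-instance and at least $L$ for a no-instance. Finally, $H$ has $n=O(NL)$ vertices. For $L=N^{\lceil 2/\varepsilon\rceil+1}$ and large $N$, we have $L/N>n^{1-\varepsilon}$. ∎

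## 7 Conclusions

One straight edge can be inserted optimally into a planar graph in almost-linear time, whether or not the embedding is given. Up to a factor of $n^{o(1)}$, this matches the time needed for curves. For even $\Delta$, the resulting approximation factor for the rectilinear crossing number equals the one that curved insertion gives for the ordinary crossing number.

As in [14], our drawings may choose their outer face. Prescribing it imposes a further condition on the route [6], which program (2) does not express. Can optimal geometric edge insertion with a prescribed outer face also be solved in polynomial time?
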